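\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\mathop{\mathrm{dist}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title[The precise order in $L^q$ Tur\'an inequalities]{The precise order of Tur\'an type converse Markov inequalities in $L^q$ on arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1939 Tur\'an and Er\H od began to study how small the derivative of a polynomial of degree $n$ can be, relative to the polynomial itself, if all the zeros lie in a given compact convex set $K$. In the maximum norm the answer has order $n$ whenever $K$ has interior points. Glazyrina and R\'ev\'esz conjectured the same for the $L^q$ norm on the boundary. They verified this for several classes of domains and obtained the bound $n/\log n$ in general.

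We prove the conjecture and determine the optimal constant up to absolute factors. For every compact convex set of diameter $d>0$ and width $w\ge0$, every $n$ and every $0<q\le\infty$, it is comparable to
$$
\frac{w}{d^2}\,n+\frac{n}{d\sqrt{1+n\min(q,1)}}.
$$
The order $n$ estimate comes from an inequality which holds on each level set of the polynomial separately.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K\subset\CC$ be a compact convex set with more than one point, and let $\Gamma$ be its boundary curve. We write $d$ for the \emph{diameter} of $K$ and $w$ for its \emph{minimal width}, the least distance between two parallel lines enclosing $K$. If $w>0$, then $K$ is called a \emph{convex domain}. If $w=0$, then $K$ is a segment, and we let $\Gamma$ run through it twice.

Let $\PK$ be the set of polynomials of exact degree $n$ with all zeros in $K$. Our subject is the \emph{inverse Markov factor}
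$$
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q},\qquad
\|p\|_q:=\left(\int_\Gamma|p(z)|^q\,|dz|\right)^{1/q},
$$
where $0<q\le\infty$ and $\|p\|_\infty:=\max_\Gamma|p|$.

The first results concern the maximum norm. Tur\'an \cite{Tur} found that $M_{n,\infty}(\DD)=n/2$ for the unit disk and $M_{n,\infty}(\II)\asymp\sqrt n$ for $\II=[-1,1]$. Er\H od \cite{Er} obtained the order $n$ for a class of piecewise smooth convex domains. For arbitrary $K$, Levenberg and Poletsky \cite{LP} proved $M_{n,\infty}(K)\ge\sqrt n/(20d)$. The order for general domains was found in \cite{Rev}.

\begin{othm}[Hal\'asz--R\'ev\'esz]\label{th:HR}
Every compact convex domain satisfies $M_{n,\infty}(K)\ge0.0003\,wn/d^2$ for all $n\in\NN$.
\end{othm}

R\'ev\'esz \cite{Rev} showed that the factor $w/d^2$ is correct for large $n$. Komarov \cite{Kom} recently proved that the last two lower bounds together describe the whole range of degrees.

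\begin{othm}[Komarov]\label{th:Kom}
For all $K$ and $n$ one has $M_{n,\infty}(K)\le28\,(wn/d^2+\sqrt n/d)$.
\end{othm}

Much less has been known for finite $q$. On the disk, and more generally on the $R$-circular sets of \cite{LP}, Tur\'an's argument bounds $|p'/p|$ from below at every boundary point, and it only remains to integrate. On a general domain $p'/p$ may vanish on $\Gamma$, and one has to show that $|p|^q$ cannot concentrate near such points. For the interval, Zhou proved $M_{n,q}(\II)\ge c_q\sqrt n$ in a series of papers, see \cite{Zhou}. The systematic study of convex domains is due to Glazyrina and R\'ev\'esz.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{th:classes}
In each of the following cases $M_{n,q}(K)\ge cn$ with some $c>0$ independent of $n$.
\begin{enumerate}
\item[(i)] $q\ge1$ and $K$ has positive depth \cite{GR1}. This includes smooth domains and polygons without acute angles.
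\item[(ii)] $q\ge1$ and $K$ is a generalized Er\H od domain \cite[Theorem 1]{GR2}. Here $\Gamma$ consists of finitely many arcs, each of which either has curvature bounded away from zero a.e., or is a segment shorter than the transfinite diameter of $K$ with a corner at both ends.
\item[(iii)] $q>0$, $K$ is a convex polygon and $n$ is large enough \cite{GR4}.
\end{enumerate}
\end{othm}

The best estimate known to us without any geometric assumption is from \cite{GR3}. We quote it in the form given in \cite{GR4}.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{th:nlogn}
If $K$ is a compact convex domain, $1\le q<\infty$ and $n>\max(10^{21},(d/w)^5)$, then
$$
M_{n,q}(K)\ge\frac1{240\,000}\,\frac{w^2}{d^3}\,\frac n{\log n}.
$$
\end{othm}

As for upper estimates, Glazyrina, Goryacheva and R\'ev\'esz \cite{GGR} proved that $M_{n,q}(K)\le C_q\,wn/d^2$ for $n\ge2(1+1/q)(d/w)^2\log(d/w)$, with a constant $C_q$ which tends to infinity as $q\to0$. The following problem was posed in \cite{GR1} and appears as Conjecture 1 of \cite{GR2}. In \cite{GR4} it is stated for all $q>0$.

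\begin{conjecture}[Glazyrina--R\'ev\'esz]
For each compact convex domain $K$ there is $c_K>0$ such that $M_{n,q}(K)\ge c_Kn$ for all $n$.
\end{conjecture}

In this paper we prove the Conjecture, and we find the dependence of $M_{n,q}(K)$ on $n$, $q$ and $K$ simultaneously.

\section{Formulation of the results for arbitrary convex sets}\label{sec:results}

Put
$$
q_*:=\min(q,1),\qquad
\Lambda_{n,q}(K):=\frac w{d^2}\,n+\frac n{d\sqrt{1+nq_*}}.
$$

\begin{theorem}\label{th:main}
For every compact convex set $K\subset\CC$ with $d>0$, every $n\in\NN$ and every $0<q\le\infty$ we have
$$
10^{-10}\,\Lambda_{n,q}(K)\le M_{n,q}(K)\le200\,\Lambda_{n,q}(K).
$$
In particular, the Conjecture holds for all $q>0$ with $c_K=10^{-10}\,w/d^2$.
\end{theorem}

For $q\ge1$ this says that $M_{n,q}(K)\asymp wn/d^2+\sqrt n/d$, just as in the maximum norm. As $q$ decreases from $1$ to $1/n$, the second term grows from the order $\sqrt n/d$ to the order $n/d$. We have not tried to optimize the numerical constants, and for $q=\infty$ those quoted in Section \ref{sec:intro} are better.

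The order $n$ estimate is a consequence of a fact in which no norm appears. Here and below $|E|$ denotes the arc length measure of $E\subset\Gamma$.

\begin{theorem}\label{th:level}
Let $K$ be a compact convex domain, $n\in\NN$ and $p\in\PK$. Then for all $t\ge0$ and $\ve>0$
\begin{multline*}
\left|\left\{z\in\Gamma:\ |p(z)|>t,\ \ |p'(z)|<\ve\frac w{d^2}\,n\,|p(z)|\right\}\right|\\
\le10^9\,\ve\,\big|\{z\in\Gamma:\ |p(z)|>t\}\big|.
\end{multline*}
\end{theorem}

The first power of $\ve$ is best possible, as $p(z)=z^2-1$ on the upper half of $\DD$ shows with $t=0$. Taking $\ve=5\cdot10^{-10}$ and integrating in $t$, we obtain
$$
\int_\Gamma\varphi(|p'|)\,|dz|\ge\frac12\int_\Gamma\varphi\left(5\cdot10^{-10}\frac w{d^2}\,n\,|p|\right)|dz|
$$
for every continuous nondecreasing $\varphi:[0,\infty)\to[0,\infty)$.

The plan of the proof is as follows. To each $z\in\Gamma$ where $|p'/p|$ is small we attach a radius $\rho$, depending on both $z$ and $p$. Within distance $O(\rho)$ of $z$, the set where $|p'/p|$ is small will be much shorter than $\rho$, while $|p|$ will be at least about $|p(z)|$ on a set of length comparable to $\rho$. A covering argument then gives the lower bounds (Section \ref{sec:weak}). Two choices of $\rho$, made in Sections \ref{sec:opposite} and \ref{sec:near}, produce the two terms of $\Lambda_{n,q}(K)$.

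Several earlier ideas enter. Estimate \eqref{eq:turan} below is Tur\'an's positivity argument, applied off the boundary. Comparing $|p(z)|$ with the values of $|p|$ in a slightly tilted normal direction is the idea behind Theorem \ref{th:HR}, and it is also used in \cite{GR4}. In our argument the tilt is dictated by the polynomial instead of the domain. On an interval, the measure of the set where $p'/p$ is small was estimated by Govorov and Lapenko \cite{GL}, and such estimates were applied to Tur\'an's problem by Komarov \cite{Kom19}. Our Lemma \ref{l:weak} is a local estimate of this kind on a convex curve. Its proof adapts the familiar harmonic measure proof of Kolmogorov's weak type inequality. The test polynomials in Section \ref{sec:upper} are those of \cite{Tur,Rev,Kom}.

\section{Technical preparations concerning arc length and the logarithmic derivative}\label{sec:prep}

Let $D(a,r)$ be the open disk with center $a$ and radius $r$. The perimeter of convex sets is monotone under inclusion. Hence $|\Gamma|\ge2d$, and $|\Gamma\cap Q|$ is at most the perimeter of $Q$ for every compact convex set $Q$. In particular, $|\Gamma\cap D(a,r)|\le2\pi r$.

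\begin{lemma}\label{l:log}
Let $J\subset\Gamma$ be an arc of positive length, let $a\in\CC$, and suppose that $|\ze-a|\le R$ for $\ze\in J$. Then
$$
\frac1{|J|}\int_J\log\frac R{|\ze-a|}\,|d\ze|\le1+\log\frac{2\pi R}{|J|}.
$$
\end{lemma}

\begin{proof}
The integral equals $\int_0^R|J\cap D(a,r)|\,dr/r$, so it does not exceed $\int_0^R\min(2\pi r,|J|)\,dr/r$. As $|J|\le2\pi R$, the latter is $|J|\,(1+\log(2\pi R/|J|))$.
\end{proof}

Given $p\in\PK$ with zeros $z_1,\dots,z_n$, we write
$$
f(\ze):=\frac{p'(\ze)}{p(\ze)}=\sum_{j=1}^n\frac1{\ze-z_j},\qquad\delta(\ze):=\dist(\ze,K).
$$
For $0<q<\infty$ we let $\mu$ be the probability measure $\|p\|_q^{-q}\,|p(z)|^q\,|dz|$ on $\Gamma$. Thus
$$
\|p'\|_q/\|p\|_q=\|f\|_{L^q(\mu)}.
$$

\begin{lemma}\label{l:outside}
For any $\ze,\ze'\in\CC\setminus K$ we have
\begin{gather}
|f(\ze)|\ge\delta(\ze)\sum_{j=1}^n\frac1{|\ze-z_j|^2},\label{eq:turan}\\
|f(\ze)|\le\left(2+\frac{|\ze-\ze'|^2}{\delta(\ze)\delta(\ze')}\right)|f(\ze')|.\label{eq:harnack}
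\end{gather}
\end{lemma}

\begin{proof}
Let $z$ be the point of $K$ nearest to $\ze$ and put $\nu:=(\ze-z)/\delta(\ze)$. By convexity $\Re(\overline\nu(\ze-z_j))\ge\delta(\ze)$, that is, $\Re(\nu/(\ze-z_j))\ge\delta(\ze)/|\ze-z_j|^2$. Summation gives \eqref{eq:turan}. By the Cauchy--Schwarz inequality and \eqref{eq:turan},
$$
|f(\ze)-f(\ze')|^2=\Bigg|\sum_{j=1}^n\frac{\ze'-\ze}{(\ze-z_j)(\ze'-z_j)}\Bigg|^2
\le\frac{|\ze-\ze'|^2}{\delta(\ze)\delta(\ze')}\,|f(\ze)|\,|f(\ze')|.
$$
The left side is at least $|f(\ze)|^2-2|f(\ze)||f(\ze')|$, and \eqref{eq:harnack} follows.
\end{proof}

Note that \eqref{eq:harnack} holds even if $\ze$ and $\ze'$ lie on opposite sides of a thin part of $K$. We will also need the elementary inequality
\begin{equation}\label{eq:elem}
\log|1+x|\ge\Re x-|x|^2\qquad(x\in\CC,\ |x|\le2/3),
\end{equation}
which follows from $\sum_{k\ge2}(2/3)^{k-2}/k=\frac94(\log3-\frac23)<1$.

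We call the pair $(K,p)$ \emph{regular} if $K$ is a convex domain with $C^\infty$ boundary and all zeros of $p$ are interior points of $K$. \emph{In Sections \ref{sec:weak}--\ref{sec:near} we assume that $(K,p)$ is regular.} No constant will depend on the smoothness, and the assumption will be removed in Section \ref{sec:completion}.

For a regular pair, let $\nu(z)$ be the outer unit normal at $z\in\Gamma$, and for $\rho,A>0$ put
$$
\Phi(z,\rho):=|f(z+\rho\nu(z))|,\qquad E_A:=\{z\in\Gamma:\ |f(z)|\le A\}.
$$
We have $\delta(z+\rho\nu(z))=\rho$. Since $\Re(\overline{\nu(z)}(z-z_j))\ge0$ for each $j$, we also have
\begin{equation}\label{eq:normal}
\Re\big(\nu(z)f(z)\big)\ge0,\qquad|p(z+\rho\nu(z))|\ge|p(z)|.
\end{equation}

\section{A harmonic measure argument on the set where $p'/p$ is small}\label{sec:weak}

Throughout the rest of the paper $C_0:=1.6\cdot10^7$.

\begin{lemma}\label{l:weak}
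For all $z\in\Gamma$ and $\rho,A>0$ we have
$$
|E_A\cap D(z,5\rho)|\le\frac{C_0A}{\Phi(z,\rho)}\cdot\frac\rho8.
$$
\end{lemma}

\begin{proof}
Let $\psi$ map $\Omega:=(\CC\cup\{\infty\})\setminus K$ conformally onto the exterior of the unit disk, with $\psi(\infty)=\infty$. As $\Gamma$ is smooth, $\psi$ extends smoothly to $\Gamma$ with nonvanishing derivative (Kellogg--Warschawski, see \cite[Section 3.3]{Pom}). Put $g:=\log|\psi|$ and $\phi:=\psi'/\psi$, so that $|\nabla g|=|\phi|$. Since $g$ vanishes on $\Gamma$ and is positive outside, on $\Gamma$ we have $\nu\phi=\partial g/\partial\nu=|\phi|$. The function $F:=f/\phi$ is analytic in $\Omega$, with $F(\infty)=n$, and it is continuous up to $\Gamma$. By \eqref{eq:normal}, $\Re F\ge0$ on $\Gamma$, and hence in $\Omega$.

Let $\xi\in\Gamma$, and let $H\subset\Omega$ be the open half-plane bounded by the tangent at $\xi$. Take $\ze\in H$ at distance $h$ from this tangent. Every positive harmonic function $u$ in $H$ satisfies
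$$
|\nabla u(\ze)|\le\frac{u(\ze)}h,\qquad
\liminf_{t\to0+}\frac{u(\xi+t\nu(\xi))}t\ge\frac{h\,u(\ze)}{|\ze-\xi|^2}.
$$
These are the two limiting forms of Harnack's inequality for a half-plane. Applied to $g$, they give
\begin{equation}\label{eq:phi}
|\phi(\xi)|\ge\frac{h^2}{|\ze-\xi|^2}\,|\phi(\ze)|.
\end{equation}
Further, the Green function of $\Omega$ with pole $\ze$ majorizes that of $H$, and both vanish at $\xi$. Comparing their normal derivatives, we see that the density $P(\ze,\cdot)$ of the harmonic measure of $\Omega$ with respect to arc length satisfies
\begin{equation}\label{eq:poisson}
P(\ze,\xi)\ge\frac h{\pi|\ze-\xi|^2}.
\end{equation}

Now put $R:=5\rho$, and for $k=0,1,2,3$ let
$$
\ze_k:=z+3Ri^k,\qquad
X_k:=\left\{\xi\in E_A\cap D(z,R):\ \Re\big(\overline{\nu(\xi)}(\ze_k-\xi)\big)\ge R\right\}.
$$
These four sets cover $E_A\cap D(z,R)$, because $3R/\sqrt2-R>R$. Fix $k$ with $X_k\ne\emptyset$. Then $\delta(\ze_k)\ge5\rho$ and $|\ze_k-z-\rho\nu(z)|\le16\rho$, so \eqref{eq:harnack} gives
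$$
\Phi(z,\rho)\le(2+256/5)\,|f(\ze_k)|\le54\,|f(\ze_k)|.
$$
For $\xi\in X_k$ we apply \eqref{eq:phi} and \eqref{eq:poisson} with $\ze=\ze_k$, $h\ge R$ and $|\ze_k-\xi|\le4R$. We get
$$
|F(\xi)|\le B:=\frac{16A}{|\phi(\ze_k)|},\qquad P(\ze_k,\xi)\ge\frac1{16\pi R}.
$$
The function
$$
U:=\Re\frac{2B}{B+F}=1+\frac{B^2-|F|^2}{|B+F|^2}
$$
is harmonic and nonnegative in $\Omega$, continuous up to $\Gamma$, and at least $1$ on $X_k$. Therefore
$$
\frac{|X_k|}{16\pi R}\le U(\ze_k)\le\frac{2B}{|F(\ze_k)|}=\frac{32A}{|f(\ze_k)|}\le\frac{32\cdot54\,A}{\Phi(z,\rho)}.
$$
It remains to sum over $k$ and to note that $4\cdot80\pi\cdot32\cdot54<2\cdot10^6=C_0/8$.
\end{proof}

The next definition describes what we require of the radius $\rho$.

\begin{definition}\label{def:adm}
Let $\lambda>0$ and $0<\beta\le1$. A point $z\in\Gamma$ is \emph{$(\lambda,\beta)$-admissible} if there is $\rho>0$ such that $\Phi(z,\rho)\ge\lambda$ and the set
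$$
S(z,\rho):=\{\ze\in\Gamma\cap D(z,5\rho/3):\ |p(\ze)|\ge\beta|p(z)|\}
$$
has measure at least $\rho/4$.
\end{definition}

Below, $\{|p|\ge t\}$ stands for the corresponding subset of $\Gamma$.

\begin{lemma}\label{l:cover}
Suppose that all points of $E_{\lambda/C_0}$ are $(\lambda,\beta)$-admissible. If $0<\ve\le1$ and $A=\ve\lambda/C_0$, then
\begin{equation}\label{eq:cover}
\big|\{|p|\ge t\}\cap E_A\big|\le\ve\,\big|\{|p|\ge\beta t\}\setminus E_A\big|\qquad(t\ge0).
\end{equation}
Moreover, for all $0<q<\infty$
\begin{equation}\label{eq:normbound}
\|p'\|_q\ge\frac{\beta^{q_*}\lambda}{eC_0}\,\|p\|_q.
\end{equation}
\end{lemma}

\begin{proof}
The set $X:=\{|p|\ge t\}\cap E_A$ is compact. For each $z\in X$ take a radius $\rho$ as in Definition \ref{def:adm}, and cover $X$ by finitely many of the disks $D(z,5\rho/3)$. By the finite Vitali covering lemma, we can select pairwise disjoint disks $D(a_i,5\rho_i/3)$ among them so that the disks $D(a_i,5\rho_i)$ cover $X$. Lemma \ref{l:weak} gives
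$$
|E_A\cap D(a_i,5\rho_i)|\le\ve\rho_i/8\le\rho_i/8.
$$
In particular $|S(a_i,\rho_i)\setminus E_A|\ge\rho_i/8$, and so
$$
|X|\le\ve\sum_i\frac{\rho_i}8\le\ve\sum_i|S(a_i,\rho_i)\setminus E_A|.
$$
The sets $S(a_i,\rho_i)$ are disjoint and lie in $\{|p|\ge\beta t\}$. This proves \eqref{eq:cover}.

Integrating \eqref{eq:cover} against $qt^{q-1}\,dt$ we find $\mu(E_A)\le\ve\beta^{-q}(1-\mu(E_A))$, that is,
\begin{equation}\label{eq:tail}
\mu\{|f|>\ve\lambda/C_0\}\ge\frac1{1+\ve\beta^{-q}}\qquad(0<\ve\le1).
\end{equation}
If $q\ge1$, we take $\ve=1$ and obtain
$$
\|f\|_{L^q(\mu)}\ge\frac\lambda{C_0}\left(\frac{\beta^q}2\right)^{1/q}\ge\frac{\beta\lambda}{2C_0}.
$$
If $q<1$, we put $A_0:=\beta^q\lambda/C_0$ and use \eqref{eq:tail} with $\ve=\beta^qs$, $0<s\le1$. Then $\mu\{|f|>sA_0\}\ge1-s$, whence
$$
\int|f|^q\,d\mu\ge A_0^q\int_0^1qs^{q-1}(1-s)\,ds=\frac{A_0^q}{1+q}\ge\left(\frac{A_0}e\right)^q.
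$$
In both cases \eqref{eq:normbound} follows.
\end{proof}

\section{Calculation on the opposite side of the boundary}\label{sec:opposite}

In this section we fix $z\in\Gamma$. After a rigid motion we may assume that $z=0$ and $K\subset\{\Im\ze\ge0\}$. Then $\nu(0)=-i$ and $\Phi(0,\rho)=|f(-i\rho)|$. Put
$$
\lambda_1:=\frac{wn}{50d^2}.
$$
We first show that $\Phi(0,\rho)\ge\lambda_1$ whenever a roughly normal chord from $0$ has length about $\rho$.

\begin{lemma}\label{l:chord}
Let $\rho>0$, and suppose that some $\ze^*\in\Gamma$ satisfies $\Im\ze^*\ge\rho$ and $|\ze^*-i\rho|\le2\rho/5$. Then $\Phi(0,\rho)\ge\lambda_1$.
\end{lemma}

\begin{proof}
Clearly $\rho\le d$. Write $\nu(\ze^*)=s+ic$. Reflecting in the imaginary axis if necessary, we may assume $s\ge0$. The tangent at $\ze^*$ supports $K$, so
\begin{equation}\label{eq:support}
sx+cy\le s\,\Re\ze^*+c\,\Im\ze^*\le|\ze^*|\le1.4\rho\qquad(x+iy\in K).
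\end{equation}
We claim that
\begin{equation}\label{eq:width}
w\le2(\rho+sd).
\end{equation}
If $s\ge1/\sqrt2$, this follows from $w\le d$. Otherwise $|c|>1/\sqrt2>s$. Since $0\in K$, we have $s\,\Re\ze^*+c\,\Im\ze^*\ge0$, and as $|\Re\ze^*|\le\Im\ze^*$, this forces $c>1/\sqrt2$. Now \eqref{eq:support} and $|x|\le d$ show that $K$ lies in the strip $0\le y\le\sqrt2\,(1.4\rho+sd)$, which implies \eqref{eq:width}.

Write $Z_j:=z_j+i\rho=X_j+iY_j$. Then $Y_j\ge\rho$ and $|Z_j|\le2d$. By \eqref{eq:support}, $sX_j\le1.4\rho+\Im z_j\le1.4Y_j$. Hence, whatever the sign of $X_j$,
$$
3.8Y_j-sX_j\ge Y_j+s|X_j|\ge\max(\rho,s|Z_j|).
$$
As $f(-i\rho)=\sum_j(-X_j+iY_j)/|Z_j|^2$ and $s^2+3.8^2<16$, we obtain
$$
4\Phi(0,\rho)\ge\sum_{j=1}^n\frac{3.8Y_j-sX_j}{|Z_j|^2}\ge n\max\left(\frac\rho{4d^2},\frac s{2d}\right).
$$
Thus $\rho+sd\le24d^2\Phi(0,\rho)/n$, and \eqref{eq:width} completes the proof.
\end{proof}

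The following lemma is the main step of the paper.

\begin{lemma}\label{l:opposite}
If $z\in\Gamma$ and $|f(z)|\le\lambda_1/3200$, then $z$ is $(\lambda_1,1)$-admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\rho$.} We keep the normalization $z=0$. Since $\Im f>0$ in the open lower half-plane, the unit vector $u(\rho):=f(-i\rho)/|f(-i\rho)|$ depends continuously on $\rho>0$ and has positive imaginary part. Consider the curve
$$
\gamma(\rho):=i\rho+\frac25\,\rho\,u(\rho)\qquad(\rho>0).
$$
We have $\Im\gamma(\rho)\ge\rho$ and $|\gamma(\rho)-i\rho|=2\rho/5$. So $\gamma(\rho)$ tends to $0$ nontangentially as $\rho\to0$, and by smoothness of $\Gamma$ it is an interior point of $K$ for small $\rho$. For $\rho>d$ it lies outside $K$. We can therefore fix $\rho\in(0,d]$ with $\ze^*:=\gamma(\rho)\in\Gamma$. By Lemma \ref{l:chord},
$$
\Phi:=\Phi(0,\rho)\ge\lambda_1.
$$
Let $J\subset\Gamma$ be the arc of length $\rho/2$ with midpoint $\ze^*$. Then
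\begin{equation}\label{eq:J}
|\ze-\ze^*|\le\rho/4,\qquad|\ze|\le1.65\rho<5\rho/3\qquad(\ze\in J).
\end{equation}
It suffices to show that $|p(\ze)|\ge|p(0)|$ on at least half of $J$.

\emph{Step 2: the mirror image of $J$.} For $\ze\in J$ we can write
$$
\overline\ze=-i\rho+v,\qquad v=\rho\,\overline{u(\rho)}\,\sigma,\qquad|\sigma-2/5|\le1/4.
$$
Here $|v|<2\rho/3$ and $vf(-i\rho)=\rho\Phi\sigma$. We apply \eqref{eq:elem} to the numbers $v/(-i\rho-z_j)$ and then use \eqref{eq:turan}:
\begin{align*}
\log\left|\frac{p(\overline\ze)}{p(-i\rho)}\right|
&\ge\Re\big(vf(-i\rho)\big)-|v|^2\sum_{j=1}^n\frac1{|i\rho+z_j|^2}\\
&\ge\rho\Phi\,(\Re\sigma-|\sigma|^2)=\rho\Phi\left(\frac14-\Big|\sigma-\frac12\Big|^2\right).
\end{align*}
Since $|\sigma-1/2|\le0.35$, and $|p(-i\rho)|\ge|p(0)|$ by \eqref{eq:normal}, we arrive at
\begin{equation}\label{eq:gain}
\log|p(\overline\ze)|\ge\log|p(0)|+\frac{\rho\Phi}8\qquad(\ze\in J).
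\end{equation}

\emph{Step 3: return to $J$.} We have $\log|p(\overline\ze)/p(\ze)|=\sum_jG(\ze,z_j)$, where
$$
G(\ze,a):=\log\frac{|\overline\ze-a|}{|\ze-a|}=\frac12\log\left(1+\frac{4\,\Im\ze\,\Im a}{|\ze-a|^2}\right)\ge0
$$
is the Green function of the upper half-plane. We claim that
\begin{equation}\label{eq:green}
\frac1{|J|}\int_JG(\ze,a)\,|d\ze|\le200\,\rho\,\frac{\Im a}{|a|^2}\qquad(\Im a>0).
\end{equation}
If $|a-\ze^*|\ge\rho/2$, then for $\ze\in J$ we get from \eqref{eq:J} that $|\ze-a|\ge\rho/4$ and $|a|\le7.6\,|\ze-a|$. Hence
$$
G(\ze,a)\le\frac{2\,\Im\ze\,\Im a}{|\ze-a|^2}\le3.3\cdot7.6^2\,\rho\,\frac{\Im a}{|a|^2}\le200\,\rho\,\frac{\Im a}{|a|^2}.
$$
If $|a-\ze^*|<\rho/2$, then $\Im a\ge\rho/2$ and $|a|\le2\rho$, so the right side of \eqref{eq:green} is at least $25$. In this case $|\overline\ze-a|$ and $|\ze-a|$ are at most $4\rho$ on $J$. By Lemma \ref{l:log} with $R=4\rho$, the left side is at most $1+\log(16\pi)<5$. This proves \eqref{eq:green}.

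Now $\sum_j\Im z_j/|z_j|^2=\Im f(0)\le\lambda_1/3200\le\Phi/3200$. So by \eqref{eq:green} the nonnegative function $\log|p(\overline\ze)/p(\ze)|$ has mean value at most $\rho\Phi/16$ on $J$. Consequently it is at most $\rho\Phi/8$ on a subset of $J$ of measure at least $|J|/2=\rho/4$. On this subset \eqref{eq:gain} gives $|p(\ze)|\ge|p(0)|$.
\end{proof}

\section{Calculation on an arc around the given boundary point}\label{sec:near}

Our second choice of $\rho$ makes no use of the width. In exchange, we have to allow $\beta<1$.

\begin{lemma}\label{l:near}
Let $0<\tau\le n/4$. Then every $z\in\Gamma$ is $\big(\sqrt{n\tau}/(2d),\,e^{-50\tau}\big)$-admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:turan}, $\Phi(z,\rho)\ge n\rho/(4d^2)$ for $0<\rho\le d$. Thus the continuous function $\rho\,\Phi(z,\rho)$ is at least $n/4$ at $\rho=d$. It tends to $0$ as $\rho\to0$, because $p(z)\ne0$. Fix $\rho\in(0,d]$ with $\rho\,\Phi(z,\rho)=\tau$. Then
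$$
\Phi(z,\rho)^2\ge\frac{n\rho\,\Phi(z,\rho)}{4d^2}=\frac{n\tau}{4d^2},
$$
which is the first requirement of Definition \ref{def:adm}.

Put $\ze_0:=z+\rho\nu(z)$ and $r_j:=|\ze_0-z_j|$. By \eqref{eq:turan}, $\sum_j\rho^2/r_j^2\le\tau$. Let $J\subset\Gamma$ be the arc of length $2\rho$ with midpoint $z$. For $\ze\in J$ set
$$
x_j(\ze):=\frac{\ze-\ze_0}{\ze_0-z_j},\qquad
T_j(\ze):=\max\big(0,\ \Re x_j(\ze)-\log|1+x_j(\ze)|\big).
$$
As $|\ze-\ze_0|\le2\rho$, we have $|x_j|\le2\rho/r_j$ and $|\sum_jx_j|=|(\ze-\ze_0)f(\ze_0)|\le2\tau$. Together with \eqref{eq:normal} this gives
\begin{equation}\label{eq:near}
\log\left|\frac{p(\ze)}{p(z)}\right|\ge\sum_{j=1}^n\log|1+x_j(\ze)|\ge-2\tau-\sum_{j=1}^nT_j(\ze).
\end{equation}

If $r_j\ge3\rho$, then $T_j\le4\rho^2/r_j^2$ by \eqref{eq:elem}. If $r_j<3\rho$, then $|\ze-z_j|\le5\rho$ on $J$. Since $|1+x_j|=|\ze-z_j|/r_j$, in this case
$$
T_j(\ze)\le\frac{2\rho}{r_j}+\log\frac{5\rho}{|\ze-z_j|}.
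$$
By Lemma \ref{l:log}, the mean value of the logarithm on $J$ is at most $1+\log(5\pi)<4$. So the mean value of $T_j$ is at most $2\rho/r_j+4\le42\rho^2/r_j^2$.

Altogether, $\sum_jT_j$ has mean value at most $42\tau$ on $J$. Hence $\sum_jT_j\le48\tau$ on a subset of $J$ of measure at least $|J|/8=\rho/4$. There \eqref{eq:near} yields $|p(\ze)|\ge e^{-50\tau}|p(z)|$.
\end{proof}

\section{Polynomials with small oscillation}\label{sec:upper}

Here $K$ is again an arbitrary compact convex set with $d>0$.

\begin{lemma}\label{l:upper}
For all $n\in\NN$ and $0<q\le\infty$ we have $M_{n,q}(K)\le200\,\Lambda_{n,q}(K)$.
\end{lemma}

\begin{proof}
The polynomials chosen below are the same for all $q\ge1$. So the case $q=\infty$ follows by letting $q\to\infty$, and we assume $q<\infty$.

First take $p(z)=(z-z_0)^n$ with any $z_0\in K$. The functions $|z-z_0|^{(n-1)q}$ and $|z-z_0|^q$ are similarly ordered. We apply Chebyshev's integral inequality, then Jensen's inequality, and then Lemma \ref{l:log} with $J=\Gamma$, $R=d$:
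\begin{align*}
\frac{n\|p\|_q}{\|p'\|_q}&\ge\left(\frac1{|\Gamma|}\int_\Gamma|z-z_0|^q\,|dz|\right)^{1/q}\\
&\ge\exp\left(\frac1{|\Gamma|}\int_\Gamma\log|z-z_0|\,|dz|\right)\ge\frac{|\Gamma|}{2\pi e}\ge\frac d9.
\end{align*}
Thus $M_{n,q}(K)\le9n/d$. This proves the lemma if $w\ge d/20$ or $nq_*\le100$.

In the remaining case we apply a similarity so that $d=2$ and $\pm1\in K$. Then
$$
w<\frac1{10},\qquad n\ge nq_*>100,\qquad\eta:=\frac1{\sqrt{nq_*}}<\frac1{10},\qquad n\eta>10.
$$
Every $z=x+iy\in K$ satisfies $|x|\le1$ and $|y|\le w$. Indeed, $|y|$ is the smallest height, hence the width, of the triangle with vertices $-1,1,z$ (cf.\ \cite[Lemma 1]{GGR}). Put
\begin{gather*}
m:=\lfloor n/2\rfloor,\qquad p(z):=(z^2-1)^m(z-1)^{n-2m},\\
W:=|1-z^2|,\qquad a:=4w+\eta<1/2.
\end{gather*}
We have $f(z)=(nz+n-2m)/(z^2-1)$ and $w+1/n\le a/4$. Therefore on $K$
\begin{equation}\label{eq:fW}
|f|\le\frac{5n\max(|x|,a)}{4W},\qquad|p|\le2W^m,\qquad W\ge1-x^2.
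\end{equation}
On $\Gamma_1:=\{z\in\Gamma:|x|\le a\}$ this gives $|f|\le5na/3$.

On $\Gamma_2:=\Gamma\setminus\Gamma_1$ we have $|y|\le|x|/4$, so
$$
W^2=(1-x^2)^2+2y^2(1+x^2)+y^4\le1-x^2+5y^2\le e^{-2x^2/3}.
$$
Let $s:=\max(q,1)=q/q_*$. Then $nq=s/\eta^2$ and
$$
mq-s\ge q\left(\frac n2-\frac12-\frac n{100}\right)\ge0.48\,nq.
$$
Using \eqref{eq:fW} and the inequality $|x|e^{-0.08x^2/\eta^2}\le1.6\eta$, we get on $\Gamma_2$
$$
|f|^s|p|^q\le2^s\left(\frac{5n|x|}4\right)^se^{-0.16nqx^2}\le(4n\eta)^se^{-0.08nqx^2}.
$$
The set $\{z\in\Gamma_2:|x|\le r\}$ is empty for $r\le a$, and for $r>a$ its measure is at most $4r+4w\le5r$. Hence
$$
\int_{\Gamma_2}e^{-0.08nqx^2}\,|dz|\le5\int_0^\infty e^{-0.08nqr^2}\,dr\le\frac{16}{\sqrt{nq}}.
$$
On the other hand, $|p(z)|\ge(1-x^2)^m$ for $x\le0$, and the projection of $\Gamma$ covers $(-1,0)$ twice. As $mq\ge1$, Bernoulli's inequality yields
$$
\|p\|_q^q\ge2\int_0^{1/\sqrt{mq}}(1-mqx^2)\,dx=\frac4{3\sqrt{mq}}\ge\frac{1.6}{\sqrt{nq}}.
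$$
It follows that $\int_{\Gamma_2}|f|^s\,d\mu\le10\,(4n\eta)^s\le(40n\eta)^s$. Finally, since $\mu$ is a probability measure and $s\ge\max(q,1)$,
$$
\frac{\|p'\|_q}{\|p\|_q}\le\|f\|_{L^s(\mu)}\le\frac53\,na+40n\eta\le7nw+42n\eta.
$$
This is at most $200\,\Lambda_{n,q}(K)$, because $\Lambda_{n,q}(K)\ge nw/4+n\eta/3$.
\end{proof}

\section{Completion of the proofs of Theorems \ref{th:main} and \ref{th:level}}\label{sec:completion}

The upper estimate of Theorem \ref{th:main} is Lemma \ref{l:upper}. For the remaining assertions, suppose first that $(K,p)$ is regular and $0<q<\infty$.

As $C_0>3200$, Lemma \ref{l:opposite} allows us to apply Lemma \ref{l:cover} with $\lambda=\lambda_1$ and $\beta=1$. From \eqref{eq:cover} we get
\begin{equation}\label{eq:levelreg}
\big|\{|p|\ge t\}\cap E_A\big|\le50C_0\,\frac{Ad^2}{wn}\,\big|\{|p|\ge t\}\big|\qquad(A>0,\ t\ge0),
\end{equation}
the case $A>\lambda_1/C_0$ being trivial. From \eqref{eq:normbound} we get
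\begin{equation}\label{eq:first}
\|p'\|_q\ge\frac1{50eC_0}\,\frac w{d^2}\,n\,\|p\|_q.
\end{equation}
Next we use Lemma \ref{l:near} with $\tau:=n/(100(1+nq_*))$. The corresponding parameters satisfy
$$
\lambda=\frac n{20d\sqrt{1+nq_*}},\qquad\beta^{q_*}=e^{-50\tau q_*}\ge e^{-1/2}>\frac25.
$$
So \eqref{eq:normbound} gives
\begin{equation}\label{eq:second}
\|p'\|_q\ge\frac1{50eC_0}\,\frac n{d\sqrt{1+nq_*}}\,\|p\|_q.
\end{equation}
Averaging \eqref{eq:first} and \eqref{eq:second}, and noting that $100eC_0<10^{10}$, we obtain
\begin{equation}\label{eq:final}
\|p'\|_q\ge10^{-10}\,\Lambda_{n,q}(K)\,\|p\|_q.
\end{equation}

Now let $K$ and $p\in\PK$ be arbitrary. Choose convex domains $K_k$ with $C^\infty$ boundaries which contain $K$ in their interiors and converge to $K$ in the Hausdorff metric, see \cite[Section 3.4]{Sch}. Each pair $(K_k,p)$ is regular, and the diameters, widths and perimeters of $K_k$ converge to those of $K$.

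The arc length measures $\ell_k$ of $\partial K_k$ converge weakly to the arc length measure $\ell$ of $\Gamma$. Indeed, the nearest point projection maps $\partial K_k$ onto $\Gamma$ (onto both sides if $K$ is a segment) and does not increase length. So the image of $\ell_k$ majorizes $\ell$, and the difference has total mass tending to $0$. Moreover, the projection moves points by distances tending uniformly to $0$.

Hence \eqref{eq:final} passes from $K_k$ to $K$. Letting $q\to\infty$ we get it for $q=\infty$ as well. Theorem \ref{th:main} is proved.

Finally, assume $w>0$, put $A:=\ve wn/d^2$ and let $t'>t$. The set
$$
O:=\{z\in\CC:\ |p(z)|>t',\ |p'(z)|<A|p(z)|\}
$$
is open, and $V:=\{z\in\CC:|p(z)|\ge t'\}$ is closed. Weak convergence and \eqref{eq:levelreg}, applied to $K_k$, give
\begin{align*}
\ell(O)&\le\liminf_{k\to\infty}\ell_k(O)\le50C_0\,\ve\,\limsup_{k\to\infty}\ell_k(V)\\
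&\le50C_0\,\ve\,\ell(V)\le10^9\,\ve\,\big|\{z\in\Gamma:|p(z)|>t\}\big|.
\end{align*}
Letting $t'$ decrease to $t$ proves Theorem \ref{th:level}. \qed

\end{document}
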